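\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{\boldsymbol{\phi}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[The full group of local symmetries of Desargues maps]
{The full group of local symmetries of Desargues maps\\
and of the non-commutative Hirota--Miwa system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
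Doliwa showed that the affine Weyl group acts on Desargues maps of the $A_N$ root lattice and on solutions of the non-commutative Hirota--Miwa system. We prove the converse, for $N\geq 3$ and in characteristic zero. Every transformation of the system that is given at all sites by the same rational formulas in the edge potentials is an element of the affine Weyl group followed by a constant rescaling. We assume no bound on the stencil or the degree, no invertibility, and nothing about the change of independent variables. Transformations that reverse the order of multiplication form one further coset, which doubles the group in the commutative case. We deduce that the affine Weyl group exhausts the uniform incidence constructions turning the universal Desargues map into a Desargues map.
\end{abstract}
\maketitle

\section{Introduction}

A Desargues map \cite{Dol-Des,Dol-AW} sends the root lattice
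\[
Q=Q(A_N)=\{n\in\ZZ^{N+1}\mid n_1+\dots+n_{N+1}=0\}
\]
to a projective space over a division ring $\DD$, so that every basic simplex goes into a line. The basic simplices are the sets $\{m-e_1,\dots,m-e_{N+1}\}$, where $m\in\ZZ^{N+1}$ has coordinate sum $1$ and the $e_i$ are the unit vectors. Choose an index $\ell$, called the sector, and put $\ep_i=e_\ell-e_i$. Suitable homogeneous coordinates of a generic Desargues map satisfy
\begin{equation}\label{eq:lin}
\bp(n+\ep_j)-\bp(n+\ep_i)=\bp(n)U_{ij}(n),\qquad
U_{ij}(n)=\rho_i(n)^{-1}\rho_i(n+\ep_j).
\end{equation}
Our $\bp$ differs from that of \cite{Dol-AW} by the factor $(-1)^{n_\ell}$. The potentials $\rho_i$ obey the non-commutative Hirota--Miwa system \cite{NC,Nimmo}
\begin{equation}\label{eq:HM}
U_{ij}+U_{ji}=0,\qquad U_{ij}+U_{jk}+U_{ki}=0,\qquad i,j,k,\ell\ \text{distinct},
\end{equation}
which for commutative $\DD$ becomes the discrete KP equation \cite{Hirota,Miwa}.

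Doliwa \cite{Dol-AW} proved that the affine Weyl group $W(A_N)=Q\rtimes S_{N+1}$ acts on Desargues maps by $\phi\mapsto\phi\circ w$. He also showed that it acts on the edge potentials $\rho_{ij}=\rho_i\rho_j^{-1}$, where $\rho_\ell=1$, by
\begin{equation}\label{eq:W}
\rho_{ij}(n)\longmapsto\rho_{\sigma(i)\sigma(j)}(\sigma n+s),
\qquad \sigma\in S_{N+1},\quad s\in Q.
\end{equation}
Here $\sigma e_i=e_{\sigma(i)}$. This leaves open whether there are further symmetries, in which a new potential depends on many old ones.

In this paper we determine all such symmetries that are rational and autonomous. Theorem~\ref{th:main} says that for $N\geq3$ they are the maps \eqref{eq:W} followed by constant rescalings. In particular, they are all invertible. The point reflection of the lattice is realized only by transformations to the opposite ring, so the commutative system has a group twice as large as the non-commutative one. Theorem~\ref{th:geom} is the corresponding converse for Desargues maps.

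Several symmetries of the system have been studied before. Shinzawa and Saito \cite{SS} used the point group of the octahedron that carries the commutative equation. Adler, Bobenko and Suris \cite{ABS} classified consistent equations of octahedron type modulo point transformations and the affine Weyl group extended by $n\mapsto-n$. Lie point symmetries of such equations are used in \cite{KNPT}, and Pogrebkov \cite{Pog} constructed continuous symmetries, which act non-locally. Goncharov and Kontsevich \cite{GK} found a hidden finite symmetry of a non-commutative relation attached to one octahedron. Periodic reductions carry additional Coxeter group actions \cite{DN}, which use the periodicity. These works construct or use particular symmetries. We know of no earlier classification of the finite transformations with arbitrary stencil, even in the commutative case.

Our result is a lattice relative of B\"acklund's theorem on tangent transformations of higher order \cite{AI}. As there, and as in the generalized symmetry method for difference equations \cite{LY}, we differentiate with respect to extreme variables. On the solutions of a three-dimensional system these variables are not independent, since they satisfy the linear problem of a system of lower dimension. We therefore use derivatives with values in the space presented by that linear problem. The decisive step, Lemma~\ref{lem:thin}, recovers one layer of the transformed solution from such derivatives of the adjacent layer.

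The paper is arranged as follows. Section~\ref{sec:system} collects what we need about the system and its linear problem. In Section~\ref{sec:generic} we construct the generic solution and measure which part of the lattice a rational function of it depends on. The symmetries of the Hirota--Miwa system are classified in Section~\ref{sec:main}, and those of Desargues maps in Section~\ref{sec:geom}.

\section{The Hirota--Miwa system on the root lattice}\label{sec:system}

In this Section we put the system in a form that treats all sectors alike, and we describe its linear problem. The material is largely known \cite{Nimmo,GNO,Dol-AW,Dol-QP}, but we need precise statements and so include the proofs. Throughout, $\kk$ is a field of characteristic zero, $\DD$ is a division algebra over $\kk$, and $m$ is an integer vector with coordinate sum~$1$.

\subsection{The edge potentials}
A \emph{solution} over $\DD$ is a family of functions $\rho_{ij}:Q\to\DD^\times$ such that
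\begin{equation}\label{eq:A}
\rho_{ij}(n)\rho_{jk}(n)=\rho_{ik}(n)
\end{equation}
for all indices, and such that for distinct indices
\begin{gather}
\label{eq:B}
\rho_{i\ell}(m-e_k)+\rho_{ik}(m-e_\ell)\rho_{k\ell}(m-e_i)=0,\\
\label{eq:C}
\rho_{i\ell}(m-e_j)=\rho_{i\ell}(m-e_k)+\rho_{ik}(m-e_\ell)\rho_{k\ell}(m-e_j).
\end{gather}
Our $\rho_{ij}$ is denoted by $\rho^j_i$ in \cite{Dol-AW}. With $\rho_i=\rho_{i\ell}$ and $n=m-e_\ell$, the last two equations read $U_{ik}+U_{ki}=0$ and $U_{ij}=U_{ik}+U_{kj}$. They are therefore the system \eqref{eq:HM} in all sectors at once, as in \cite[Section 4]{Dol-AW}. Together they give
\begin{equation}\label{eq:cross}
\rho_{i\ell}(m-e_k)^{-1}\rho_{i\ell}(m-e_j)+
\rho_{k\ell}(m-e_i)^{-1}\rho_{k\ell}(m-e_j)=1.
\end{equation}

\begin{Lem}\label{lem:plane}
Assume \eqref{eq:A}. Fix $m$ and a set $J$ of indices. The following are equivalent.
\begin{enumerate}
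\item Equations \eqref{eq:B}--\eqref{eq:C} hold at $m$ for all indices in $J$.
\item They hold for one fixed value of $\ell\in J$ and all other indices in $J$.
\item There are vectors $v_j$ in a two-dimensional right $\DD$-space and linear forms $\xi_i$ on it, $i,j\in J$, such that $\xi_i(v_j)=0$ exactly when $i=j$, and
\[
\rho_{ik}(m-e_j)=\xi_i(v_j)\xi_k(v_j)^{-1},\qquad i,k\neq j.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Given (2), write $U_{ij}(m-e_\ell)=z_j-z_i$. Then (3) holds with $v_j=(z_j,1)$, $v_\ell=(1,0)$, $\xi_i(x,y)=\rho_i(m-e_\ell)(x-z_iy)$ and $\xi_\ell(x,y)=y$. Given (3), for any distinct $i,k,\ell$ we have
\[
\xi_i=\rho_{i\ell}(m-e_k)\xi_\ell+\rho_{ik}(m-e_\ell)\xi_k,
\]
because both sides agree on the basis $v_k,v_\ell$. Evaluation at $v_i$ and $v_j$ gives \eqref{eq:B} and \eqref{eq:C}.
\end{proof}

In a fixed sector we write $f_{(k)}(n)=f(n+\ep_k)$. Every solution satisfies
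\begin{equation}\label{eq:cons}
U_{ki}U_{kj(i)}=U_{kj}U_{ki(j)},\qquad U_{ij(k)}+U_{jk(i)}+U_{ki(j)}=0.
\end{equation}
Both sides of the first identity equal $\rho_k^{-1}\rho_{k(i)(j)}$. By that identity, left multiplication by $U_{ij}$ turns the second sum into $(U_{ij}+U_{jk}+U_{ki})U_{ij(k)}=0$.

\subsection{The gauge transformations and the duality}
The system is invariant under \eqref{eq:W}. By Lemma~\ref{lem:plane}(3) it is also invariant under the \emph{gauge transformations}
\begin{equation}\label{eq:gauge}
\rho_{ij}(n)\longmapsto g_i(n_i)\rho_{ij}(n)g_j(n_j)^{-1},\qquad g_i:\ZZ\to\kk^\times .
\end{equation}
Those with constant $g_i$ will be called \emph{rescalings}. Next, fix $\delta\in\ZZ^{N+1}$ with coordinate sum $-2$, and put $\rho^*_{ii}=1$ and
\begin{equation}\label{eq:dual}
\rho^*_{ij}(n)=-\rho_{ji}(\delta+e_i+e_j-n),\qquad i\neq j.
\end{equation}

\begin{Lem}\label{lem:dual}
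The involution $\rho\mapsto\rho^*$ exchanges solutions over $\DD$ with solutions over the opposite algebra $\DD^{\op}$.
\end{Lem}
\begin{proof}
Clearly $\rho^*_{ji}=(\rho^*_{ij})^{-1}$. For distinct $i,j,k$ and $m=\delta+e_i+e_j+e_k-n$, equation \eqref{eq:A} for $\rho^*$ in $\DD^{\op}$ reads
\[
\rho_{kj}(m-e_i)\rho_{ji}(m-e_k)=-\rho_{ki}(m-e_j),
\]
which is \eqref{eq:B}. Thus the involution exchanges \eqref{eq:A} and \eqref{eq:B}. With $m'=\delta+e_i+e_j+e_k+e_\ell-m$, equation \eqref{eq:C} for $\rho^*$ reads
\[
-\rho_{\ell i}(m'-e_k)=-\rho_{\ell i}(m'-e_j)+\rho_{\ell k}(m'-e_i)\rho_{ki}(m'-e_j),
\]
which is \eqref{eq:C} with $i$ and $\ell$ interchanged.
\end{proof}

\begin{Rem}
For commutative $\DD$ this is, up to signs, the reflection of the argument of the $\tau$-function, which appears in \cite{ABS}. In general it is a lattice form of the known duality between the linear problem and its adjoint \cite{LNT,Dol-QP}.
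\end{Rem}

\subsection{The wave space}
Fix a solution and a sector $\ell$. The \emph{wave space} $\MM$ is the right $\DD$-space with generators $\bp(n)$, $n\in Q$, and relations \eqref{eq:lin}. Its linear forms are the scalar solutions of \eqref{eq:lin}. For $q\neq\ell$ let $L_q(n)$ be the span of the vectors $\bp(n+t\ep_q)$, $t\in\ZZ$. For any index $i$ let $\MM_{i,c}$ be the span of the $\bp(n)$ with $n_i\leq c$.

\begin{Lem}\label{lem:wave}
Let $N\geq1$.
\begin{enumerate}
\item The vectors $\bp(n+t\ep_q)$, $t\in\ZZ$, are linearly independent. Every finite subset of $\MM$ lies in $L_q(n)$ for some $n$.
\item There is a set $X\subset Q$ such that the $\bp(n)$, $n\in X$, form a basis. The coordinates of every $\bp(n)$ in this basis are polynomials in the potentials. The set $X$ and these polynomials are the same for all solutions.
\item Every $v\neq0$ has finite degrees $\deg_iv=\min\{c\mid v\in\MM_{i,c}\}$. There is a linear form $\xi_{i,c}$ on $\MM_{i,c}$ with kernel $\MM_{i,c-1}$ such that $\xi_{i,c}(\bp(n))=\rho_i(n)$ when $n_i=c$.
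\item If $s=(\deg_1v,\dots,\deg_{N+1}v)$ lies in $Q$, then $v$ is a multiple of $\bp(s)$.
\end{enumerate}
\end{Lem}
For $N=0$ the space $\MM$ is one-dimensional, and (2) is trivial.
\begin{proof}
By \eqref{eq:HM} the relations reduce to
\begin{equation}\label{eq:evol}
\bp_{(j)}=\bp_{(q)}+\bp\,U_{qj},\qquad j\neq q,\ell.
\end{equation}
Two such steps give
\[
\bp_{(i)(j)}=\bp_{(q)(q)}+\bp_{(q)}\big(U_{qi(q)}+U_{qj(i)}\big)+\bp\,U_{qi}U_{qj(i)},
\]
which is symmetric in $i,j$ by \eqref{eq:HM} and \eqref{eq:cons}. Hence the generators and relations attached to the wedge
\[
n+\ZZ\ep_q+\sum_{j\neq q,\ell}\ZZ_{\geq0}\,\ep_j
\]
present a space with basis $\bp(n+t\ep_q)$, $t\in\ZZ$. By \eqref{eq:evol}, the space of the wedge at $n+\ep_j$ embeds in it as a hyperplane complementary to $\bp(n)$. The other vectors $\bp(n+t\ep_q)$ are recovered from this hyperplane and $\bp(n)$ with coefficients polynomial in the values of $U_{qj}^{\pm1}$. The space $\MM$ is the direct limit of these spaces, which proves (1). For (2), take a cofinal chain of wedges and add one basis vector at each step.

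For (3), take $q=i$, or any $q$ if $i=\ell$. Expand $v$ in some $L_q(n)$, and let $\bp(n')d$ be the non-zero term with the largest $n'_i$. The substitution \eqref{eq:evol} changes neither $n'_i$ nor $\rho_i(n')d$, because $\rho_qU_{qj}=\rho_{q(j)}$ and $\rho_\ell=1$. So these two quantities depend only on $v$. They are $c=\deg_iv$ and $\xi_{i,c}(v)$.

For (4), note that $L_q(n+\ep_j)$ is the kernel of $\xi_{j,n_j}$ on $L_q(n)$. We can therefore choose $n$ with $v\in L_q(n)$ and $n_j=s_j$ for all $j\neq q,\ell$. By the description of $\deg_q$ and $\deg_\ell$ just given, the expansion of $v$ contains only points $n'$ with $n'_i\leq s_i$ for all $i$. The only such point of $Q$ is $s$.
\end{proof}

\subsection{The layers}
Fix an index $p$. The \emph{$p$-range} of a potential $\rho_{ij}(n)$, $i\neq j$, is the interval $[n_p-1,n_p]$ if $p\in\{i,j\}$, and the point $n_p$ otherwise. The duality \eqref{eq:dual} reflects $p$-ranges by $c\mapsto\delta_p-c$. Each equation of the system involves only potentials with $p$-ranges in a single interval $[c-1,c]$.

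The potentials whose $p$-range is the point $c$ form the \emph{layer} $c$. They solve the system with the index $p$ omitted. The passage to the next layer is the elementary Darboux transformation \cite{Nimmo}, \cite[Section 2.2]{Dol-QP}.

\begin{Lem}\label{lem:layer}
Let a solution be given on the layer $c$, and let $\ell\neq p$. Its extensions to the potentials with $p$-range in $[c-1,c]$, satisfying all equations among them, correspond bijectively to the nowhere vanishing scalar solutions $\theta$ of its linear problem. The correspondence is
\[
\rho_p=\theta,\qquad \rho_{i(p)}=-\rho_i\theta^{-1}\theta_{(i)}.
\]
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:plane} it suffices to work in the sector $\ell$. Put $\theta=\rho_p$ and $u_i=U_{pi}=\theta^{-1}\theta_{(i)}$. Among the equations \eqref{eq:HM} containing $p$, the first is the formula for $\rho_{i(p)}$. The second is $u_j-u_i=U_{ij}$, which is the linear problem for $\theta$. It remains to check the equations of the new layer. Since $u_ju_{i(j)}=u_iu_{j(i)}$, we have
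\[
U_{ij(p)}=u_i^{-1}(u_j-u_i)u_{i(j)}=u_{j(i)}-u_{i(j)}.
\]
This is antisymmetric in $i,j$. Its cyclic sum over $i,j,k$ is $U_{kj(i)}+U_{ik(j)}+U_{ji(k)}$, which vanishes by \eqref{eq:cons}.
\end{proof}

\section{The generic solution}\label{sec:generic}

In this Section we construct the division algebra of rational functions of a solution, together with its filtrations by ranges. We treat two cases at once. In the \emph{non-commutative case}, $\DD$ runs over all division algebras, ``free field'' means the free skew field over $\kk$, and tensor products are over $\kk$. In the \emph{commutative case}, $\DD$ runs over fields, ``free field'' means a field of rational functions over $\kk$, and tensor products are over that field.

\subsection{Free fields}
We use the following standard properties of the free field $\FF$ on a set $Z$; see \cite{Cohn}. A rational expression that is defined at some point $Z\to\DD$ is defined in $\FF$, and if it is zero in $\FF$ then it is zero at that point. A subset of $Z$ generates the free field on that subset. Any map from $Z$ to an $\FF$-bimodule on which $\kk$ acts centrally extends to a unique $\kk$-derivation.

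For $z\in Z$ let $\partial_z:\FF\to\FF\otimes\FF$ be the derivation that sends $z$ to $1\otimes1$ and the other generators to $0$.

\begin{Lem}\label{lem:supp}
Every $g\in\FF$ lies in the subfield generated by those $z$ for which $\partial_zg\neq0$. In particular, subfields generated by subsets of $Z$ intersect as the subsets do.
\end{Lem}
\begin{proof}
The commutative case is classical. In the non-commutative case take a minimal linear representation $g=uB^{-1}v$, where $B=B_0+\sum_zB_zz$ and $u,v,B_0,B_z$ have entries in $\kk$. By \cite[Proposition 4.7]{CR}, the entries $x_\alpha$ of $uB^{-1}$ are linearly independent over $\kk$, and so are the entries $y_\beta$ of $B^{-1}v$. Since
\[
\partial_zg=-\sum_{\alpha,\beta}(B_z)_{\alpha\beta}\,x_\alpha\otimes y_\beta,
\]
the equality $\partial_zg=0$ forces $B_z=0$.
\end{proof}

\subsection{The construction}
A solution $\rho$ over $\FF$ is \emph{generic} if its values generate $\FF$ and the following holds for every solution $\rho'$ over any $\DD$. Each rational expression in the potentials that is defined for $\rho'$ is defined for $\rho$, and it vanishes for $\rho'$ if it vanishes for $\rho$. A generic solution is clearly unique up to a unique isomorphism.

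We write $\FF_p[a,b]$ for the subfield generated by the potentials with $p$-range in $[a,b]$, allowing $a=-\infty$ and $b=\infty$.

\begin{Prop}\label{prop:generic}
The generic solution exists, and each of its layers is the generic solution of the smaller system. For any indices $p\neq\ell$ and any $c_0\in\ZZ$, the algebra $\FF$ is the free field on a set of potentials $Z=Z^0\sqcup\bigsqcup_{c\in\ZZ}Z_c$ with the following properties.
\begin{enumerate}
\item For $a\leq c_0\leq b$, the subfield $\FF_p[a,b]$ is generated by $Z^0$ and the sets $Z_c$ with $a<c\leq b$.
\item For $c\leq c_0$ we have $Z_c=\{\rho_{p\ell}(n)\mid n\in X\}$, where $X$ is the set of Lemma~\ref{lem:wave}(2) for the layer $c$.
\end{enumerate}
\end{Prop}
\begin{proof}
We use induction on the number of indices. We prove in addition that all potentials are obtained from $Z$ by formulas which are defined and valid for every solution. With one index there are no potentials, and $\FF=\kk$.

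Put the generic solution of the smaller system on the layer $c_0$, with free generators $Z^0$. Suppose that a layer $c\leq c_0$ has been constructed. Adjoin new free generators $\theta(n)$, $n\in X$, and let $\theta$ be the linear form on the wave space of this layer with these values on the basis. The new generators are right linearly independent over the field constructed so far, as one sees by applying the $\partial_z$. Hence $\theta$ vanishes on no $\bp(n)$, and Lemma~\ref{lem:layer} gives all potentials with range in $[c-1,c]$. By Lemmas~\ref{lem:wave}(2) and~\ref{lem:layer}, the formulas used are defined and valid for every solution.

The layers above $c_0$ are obtained by the dual procedure, using Lemma~\ref{lem:dual} and the fact that the opposite of a free field is free on the same letters. Each equation is confined to one interval $[c-1,c]$, so we obtain a solution satisfying (1) and (2). Our formulas turn any expression in the potentials into an expression in $Z$. The solution is therefore generic, by the first property of free fields. By uniqueness, the same $\FF$ arises for all $p,\ell,c_0$.
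\end{proof}

From now on $\rho$ denotes the generic solution. By uniqueness, the substitutions \eqref{eq:W} and \eqref{eq:gauge} define automorphisms of $\FF$, and \eqref{eq:dual} defines an anti-automorphism $*$. We write $T^\lambda$ for the translation $\rho_{ij}(n)\mapsto\rho_{ij}(n+\lambda)$, and $P_\sigma$ for \eqref{eq:W} with $s=0$. Then
\[
P_\sigma T^\lambda=T^{\sigma\lambda}P_\sigma,\qquad *\,T^\lambda=T^{-\lambda}\,* .
\]

\subsection{The range of a rational function}
For $g\in\FF$ put
\[
a_p(g)=\sup\{a\mid g\in\FF_p[a,\infty]\},\qquad
b_p(g)=\inf\{b\mid g\in\FF_p[-\infty,b]\}.
\]
Both numbers increase by $\lambda_p$ under $T^\lambda$, and $a_p(*g)=\delta_p-b_p(g)$. For non-zero $g,h$ we have $a_p(g^{-1})=a_p(1-g)=a_p(g)$. We also have $a_p(gh)\geq\min(a_p(g),a_p(h))$, with equality if $a_p(g)\neq a_p(h)$. Lemma~\ref{lem:supp} and Proposition~\ref{prop:generic}(1) give
\begin{equation}\label{eq:cap}
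\FF_p[a,\infty]\cap\FF_p[-\infty,b]=\FF_p[a,b],\qquad a\leq b.
\end{equation}

Fix $\ell\neq p$, and let $\MM$ be the wave space over $\FF$ of the layer $c$. There is a unique derivation
\[
\nabla=\nabla_{p,c}:\FF_p[c-1,\infty]\longrightarrow\FF\otimes\MM
\]
which vanishes on $\FF_p[c,\infty]$ and satisfies $\nabla\rho_{p\ell}(n)=1\otimes\bp(n)$ for $n_p=c$. To see this, take $c_0=c$ and prescribe $\nabla$ on $Z_c$. The formula then holds for all $n$ in the layer, because $\rho_{p\ell}(n)$ is expressed through $Z_c$ with the same coefficients as $\bp(n)$ is through the basis. The components of $\nabla g$ in this basis are the $\partial_zg$, $z\in Z_c$. By Lemma~\ref{lem:supp},
\begin{equation}\label{eq:ker}
\ker\nabla_{p,c}=\FF_p[c,\infty].
\end{equation}

By a \emph{subsystem} we mean the result of passing to a layer one or more times.

\begin{Lem}\label{lem:sub}
Let $\KK\subset\FF$ be generated by a subsystem whose indices include $p\neq\ell$, and let $g\in\KK$. Then $a_p(g)$ and $b_p(g)$ are the same in $\KK$ as in $\FF$. If $a_p(g)=c-1$, then $\nabla_{p,c}g$ is a sum of terms $u\otimes\bp(n)v$, where $u,v\in\KK$ and the points $n$ lie in the layer $c$ of the subsystem. These points can be taken on one line of some direction $\ep_q$, and there is only one point if the subsystem has two indices.
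\end{Lem}
\begin{proof}
The value of $a_p(g)$ in $\FF$ is at least its value in $\KK$. Suppose that the latter is finite and equals $c-1$. By \eqref{eq:ker} and Lemma~\ref{lem:wave}(1), the derivation of the subsystem sends $g$ to a non-zero sum of the stated form. The derivation of $\FF$ agrees with it on generators and so gives the same sum. This sum stays non-zero, again by Lemma~\ref{lem:wave}(1). Hence $a_p(g)=c-1$ in $\FF$. The claim for $b_p$ follows by duality.
\end{proof}

\begin{Lem}\label{lem:width}
If $g\notin\kk$, then $a_p(g)$ and $b_p(g)$ are finite, and $a_p(g)\leq b_p(g)$.
\end{Lem}
\begin{proof}
Clearly $a_p(g)>-\infty$ and $b_p(g)<\infty$. For two indices the potentials $\rho_{12}(n)$ are free generators with different ranges, and the claim follows from Lemma~\ref{lem:supp}. We continue by induction on the number of indices.

Suppose that $a_p(g)>b_p(g)$. By \eqref{eq:cap}, $g$ lies both in $\KK=\FF_p[c,c]$ and in $\KK'=\FF_p[c-1,c-1]$ for some $c$. Choose $q,\ell$ with $p,q,\ell$ distinct. By induction and Lemma~\ref{lem:sub}, the number $a_q(g)=t-1$ is finite, so $\omega=\nabla_{q,t}g$ is non-zero.

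Lemma~\ref{lem:sub} for $\KK'$ expresses $\omega$ through vectors $\bp(n)$ with $n_p=c-1$. Hence $(1\otimes\xi_{p,c})\omega=0$. The same lemma for $\KK$ gives $\omega=\sum u\otimes\bp(n)v$, where $u,v\in\KK$ and the points $n$ lie on a line with $n_p=c$. Therefore
\[
\sum u\otimes\rho_{p\ell}(n)v=0.
\]
The elements $\rho_{p\ell}(n)$ along this line are right linearly independent over $\KK$. Indeed, the linear form $\bp(n)\mapsto\rho_{p\ell}(n)$ on the wave space over $\KK$ of the layer $n_p=c$ sends a basis to free generators, so it is injective, and Lemma~\ref{lem:wave}(1) applies. It follows that $\omega=0$, a contradiction.
\end{proof}

Note that $\nabla_{p,n_p}\rho_{pi}(n)=1\otimes\bp(n)\rho_{\ell i}(n)\neq0$ for $i\neq p$. Together with the duality and Lemma~\ref{lem:width}, this shows that for a potential the interval $[a_p,b_p]$ is exactly its $p$-range.

Call $\omega,\omega'\in\FF\otimes\MM$ \emph{proportional} if $\omega'=u\omega v$ for some $u,v\in\FF^\times$.

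\begin{Lem}\label{lem:shift}
Let $g\in\FF^\times$ and $0\neq\lambda\in Q$.
\begin{enumerate}
\item If $\lambda_p=0$ and $a_p(g)=c-1$, then $\nabla_{p,c}g$ and $\nabla_{p,c}T^\lambda g$ are not proportional.
\item Both $g^{-1}(T^\lambda g)$ and $(T^\lambda g)g^{-1}$ have $a_p$ equal to $a_p(g)+\min(0,\lambda_p)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (1), choose $q$ with $\lambda_q\neq0$. For $\omega\neq0$ the least $t$ with $\omega\in\FF\otimes\MM_{q,t}$ is finite, by Lemma~\ref{lem:wave}(3), and it is the same for proportional elements. The translation $T^\lambda$ acts semilinearly on $\MM$ by $\bp(n)\mapsto\bp(n+\lambda)$ and commutes with $\nabla$. It therefore changes this number by $\lambda_q$.

Part (2) is clear if $g\in\kk$ or $\lambda_p\neq0$. Otherwise $a_p(g)=c-1$ is finite. If $h=g^{-1}(T^\lambda g)$ had $a_p(h)\geq c$, then $\nabla T^\lambda g=(\nabla g)h$, contrary to (1). The other product is treated in the same way.
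\end{proof}

\section{The local symmetries of the Hirota--Miwa system}\label{sec:main}

In this Section we classify the transformations which compute the new potentials at each site $n$ by fixed rational formulas from finitely many old potentials around some site $\chi(n)$. If such formulas are defined for at least one solution, then they are defined for the generic one. There they take the form
\begin{equation}\label{eq:ansatz}
\tr_{ij}(n)=T^{\chi(n)}f_{ij},\qquad f_{ij}\in\FF^\times,\qquad\chi:Q\to Q.
\end{equation}
Conversely, any identity we obtain in $\FF$ holds for every solution on which the formulas are defined.

\subsection{The classification}

\begin{Th}\label{th:main}
Let $N\geq3$, and let $\tr$ be of the form \eqref{eq:ansatz}, with an arbitrary map $\chi$ and arbitrary elements $f_{ij}$. Consider the two possibilities
\begin{align}
\label{eq:form1}
\tr_{ij}(n)&=\kappa_i\kappa_j^{-1}\rho_{\sigma(i)\sigma(j)}(\sigma n+s),
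&\chi(n)&=\chi(0)+\sigma n,\\
\label{eq:form2}
\tr_{ij}(n)&=\kappa_i\kappa_j^{-1}\rho^*_{\sigma(i)\sigma(j)}(\sigma n+s),
&\chi(n)&=\chi(0)-\sigma n,
\end{align}
where $\sigma\in S_{N+1}$, $s\in Q$ and $\kappa_i\in\kk^\times$.
\begin{enumerate}
\item In the non-commutative case, $\tr$ is a solution over $\FF$ if and only if it has the form \eqref{eq:form1}. It is a solution over $\FF^{\op}$ if and only if it has the form \eqref{eq:form2}.
\item In the commutative case, $\tr$ is a solution if and only if it has one of the two forms.
\end{enumerate}
\end{Th}

\begin{Cor}
Let $N\geq3$. Let $\Theta$ be a $\kk$-endomorphism of $\FF$ such that for each $\lambda\in Q$ there is $\lambda'\in Q$ with $\Theta T^\lambda=T^{\lambda'}\Theta$. Then $\Theta$ is an automorphism. These automorphisms form the group
\[
(\kk^\times)^N\rtimes W(A_N)\qquad\text{or}\qquad
(\kk^\times)^N\rtimes\big(W(A_N)\rtimes\ZZ/2\ZZ\big),
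\]
in the non-commutative and the commutative case, respectively.
\end{Cor}
\begin{proof}
Apply the theorem to $\tr=\Theta\rho$. The action of $\Theta$ on translations determines $\pm\sigma$. The ranges of the $\Theta\rho_{ij}(0)$ then determine $s$, and the $\kappa_i$ are determined up to a common factor.
\end{proof}

The ``if'' parts of the theorem were checked in Section~\ref{sec:system}. In the rest of this Section, $\tr$ is a solution of the form \eqref{eq:ansatz} over $\FF$ or over $\FF^{\op}$. We write products as in $\FF$. Unless we say otherwise, each argument also applies with the order reversed.

\subsection{The change of independent variables}

\begin{Lem}\label{lem:lattice}
Let $A:Q\to Q$ be additive, with $A(e_i-e_j)\neq0$ for all $i\neq j$. Suppose that each coordinate has the form $(An)_p=c_pn_{i(p)}$. Then $A=C\sigma$ for a permutation $\sigma$ and an integer $C\neq0$.
\end{Lem}
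\begin{proof}
By the first assumption, at most one index is missing from the set $\{i(p)\mid c_p\neq0\}$. Since $\sum_p(An)_p=0$ on $Q$, the sums $\sum_{i(p)=i}c_p$ have a common value $C$. If an index were missing, then $C=0$, and each of the other $N$ indices would occur at least twice. This is impossible because $2N>N+1$. So each index occurs exactly once, and $c_p=C$.
\end{proof}

\begin{Lem}\label{lem:affine}
No $f_{ij}$ with $i\neq j$ lies in $\kk$, and $\chi(n)=\chi(0)+C\sigma n$ for a permutation $\sigma$ and an integer $C\neq0$.
\end{Lem}
\begin{proof}
We have $\chi(m-e_j)\neq\chi(m-e_k)$ for $j\neq k$, since otherwise the product in \eqref{eq:C} would vanish. Fix $p$ and $m$, and put
\[
w_j=-\chi(m-e_j)_p,\qquad\alpha_{ij}=\alpha_{ji}=a_p(f_{ij}),\qquad
\beta_{ij}=\beta_{ji}=b_p(f_{ij}).
\]
Then $a_p(\tr_{ik}(m-e_j))=\alpha_{ik}-w_j$. The two terms of \eqref{eq:cross} for $\tr$ have the same $a_p$. By Lemma~\ref{lem:shift}(2) this means that, for distinct $i,j,k,\ell$,
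\begin{equation}\label{eq:alpha}
\alpha_{i\ell}-\max(w_j,w_k)=\alpha_{k\ell}-\max(w_i,w_j).
\end{equation}
If one $f_{ij}$ were in $\kk$, then all would be, by \eqref{eq:alpha} and Lemma~\ref{lem:width}. Equations \eqref{eq:A} and \eqref{eq:B} would then give $2f_{i\ell}=0$. Hence no $f_{ij}$ lies in $\kk$, and all $\alpha_{ij}$ and $\beta_{ij}$ are finite.

The family $*\tr$ is a solution over the opposite algebra, of the form \eqref{eq:ansatz} with $-\chi$ in place of $\chi$. For it, \eqref{eq:alpha} becomes
\begin{equation}\label{eq:beta}
\beta_{i\ell}-\min(w_j,w_k)=\beta_{k\ell}-\min(w_i,w_j).
\end{equation}
Adding \eqref{eq:alpha} and \eqref{eq:beta} gives
\[
w_k-w_i=\alpha_{i\ell}+\beta_{i\ell}-\alpha_{k\ell}-\beta_{k\ell},
\]
which does not depend on $m$. Therefore $\chi(n)=\chi(0)+An$ with $A$ additive, and $(An)_p=\sum_jw_jn_j$.

We claim that three of any four $w_j$ coincide. Label the four so that $w_1\geq w_2\geq w_3\geq w_4$. By \eqref{eq:alpha} there is $\gamma$ with
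\[
\alpha_{12}=\gamma+w_3,\qquad\alpha_{13}=\gamma+w_2,\qquad\alpha_{23}=\gamma+w_1.
\]
From $f_{21}=f_{23}f_{31}$ we get $\alpha_{12}\geq\min(\alpha_{13},\alpha_{23})$, so $w_2=w_3$. Suppose that $w_1>w_2=w_3>w_4$. Then $a_p$ equals $\gamma$ on
\[
\tr_{21}(m-e_3),\qquad\tr_{31}(m-e_2),\qquad\tr_{21}(m-e_2),
\]
and it is larger on $\tr_{21}(m-e_4)$, $\tr_{31}(m-e_4)$ and $\tr_{23}(m-e_2)$. Apply $\nabla=\nabla_{p,\gamma+1}$ to the equations
\begin{gather*}
\tr_{21}(m-e_3)^{-1}\tr_{21}(m-e_4)+\tr_{31}(m-e_2)^{-1}\tr_{31}(m-e_4)=1,\\
\tr_{21}(m-e_2)=\tr_{23}(m-e_2)\tr_{31}(m-e_2).
\end{gather*}
We find that $\nabla\tr_{21}(m-e_3)$ and $\nabla\tr_{21}(m-e_2)$ are both proportional to $\nabla\tr_{31}(m-e_2)$. But $\tr_{21}(m-e_3)$ and $\tr_{21}(m-e_2)$ differ by the translation $A(e_2-e_3)$, which is non-zero and has $p$-th coordinate zero. This contradicts Lemma~\ref{lem:shift}(1), and the claim follows.

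Thus all the $w_j$, with at most one exception, are equal. This gives $(An)_p=c_pn_{i(p)}$ on $Q$, and Lemma~\ref{lem:lattice} applies.
\end{proof}

We absorb $T^{\chi(0)}$ into the $f_{ij}$ and apply $P_\sigma^{-1}$ to $\tr$. If $C<0$ we also apply $*$, which exchanges solutions over $\FF$ and over $\FF^{\op}$. We may thus assume that
\begin{equation}\label{eq:normal}
\tr_{ij}(n)=T^{Cn}f_{ij},\qquad C\geq1.
\end{equation}

\subsection{The reduction of the stencil}

\begin{Lem}\label{lem:thin}
Under \eqref{eq:normal} we have $C=1$. Moreover, there are $s\in Q$ and non-constant rational functions $\psi_{ij}$ of one variable over $\kk$ such that
\[
\tr_{ij}(n)=\psi_{ij}\big(\rho_{ij}(n+s)\big),\qquad i\neq j.
\]
\end{Lem}
\begin{proof}
Fix $p$. Up to a common summand, we now have $w_p=C$ and $w_j=0$ for $j\neq p$. Equations \eqref{eq:alpha} and \eqref{eq:beta} show that there are integers $a,b$ with
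\begin{equation}\label{eq:ab}
\alpha_{ij}=a,\qquad\alpha_{pj}=a-C,\qquad\beta_{ij}=\beta_{pj}=b,
\qquad i,j\neq p.
\end{equation}
By Lemma~\ref{lem:width}, $a\leq b$. Take $m$ with $m_p=1$, and distinct $i,k,\ell\neq p$. Equation \eqref{eq:C} with $j=p$ reads $g_1=h_2+h_1g_2$, where
\begin{align*}
g_1&=\tr_{i\ell}(m-e_p),& g_2&=\tr_{k\ell}(m-e_p),\\
h_1&=\tr_{ik}(m-e_\ell),& h_2&=\tr_{i\ell}(m-e_k).
\end{align*}
The interval $[a_p,b_p]$ is $[a,b]$ for $g_1,g_2$, and it is $[a+C,b+C]$ for $h_1,h_2$.

Use the free generators of Proposition~\ref{prop:generic} with $c_0=a+1$. There is $z\in Z_{a+1}$ with $\partial_zg_2\neq0$, while $\partial_zh_1=\partial_zh_2=0$. Hence
\begin{equation}\label{eq:key}
\partial_zg_1=h_1\,\partial_zg_2 .
\end{equation}
Put $b'=\max(b,a+1)$. The subfield $\FF'=\FF_p[a,b']$ is generated by a subset of $Z$ and contains $g_1$ and $g_2$. Both derivatives in \eqref{eq:key} therefore lie in $\FF'\otimes\FF'$. It follows that
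\[
h_1\in\FF'.
\]
In the commutative case this is immediate. In the non-commutative case, apply to the second tensor factor a $\kk$-linear form that does not annihilate $\partial_zg_2$; for the reversed product use the first factor. Consequently $b+C\leq\max(b,a+1)$. Since $C\geq1$ and $b\geq a$, this forces $C=1$ and $a=b$.

Denote this common value by $s_p$. By \eqref{eq:ab}, the interval $[a_p(f_{ij}),b_p(f_{ij})]$ is the point $s_p$ for $p\neq i,j$, and it is $[s_p-1,s_p]$ for $p=i,j$. Apply \eqref{eq:cap} and Lemma~\ref{lem:sub} successively for each $p\neq i,j$. We find that $f_{ij}$ lies in the free field on the potentials $\rho_{ij}(n)$ with $n_p=s_p$ for all $p\neq i,j$. The interval for $p=i$ shows that $f_{ij}$ involves only the generator with $n_i=s_i$. The interval for $p=j$ shows that this generator has $n_j=s_j$. Thus $s\in Q$, and $f_{ij}$ is a rational function of $\rho_{ij}(s)$.
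\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Keep the normalization \eqref{eq:normal}. The equations for $\tr$ are rational identities in the potentials. By genericity they remain true for the generic solution of the commutative case, and we first use them there. Put
\[
x=\rho_{ik}(m-e_\ell),\qquad y=\rho_{i\ell}(m-e_k),\qquad z=\rho_{k\ell}(m-e_j).
\]
These three elements are algebraically independent over $\kk$. Indeed, $y\notin\kk$; the subfield $\FF_k[-\infty,m_k-1]$ contains $y$ but not $x$; and $\FF_j[m_j,\infty]$ contains $x$ and $y$ but not $z$. All these subfields are algebraically closed in $\FF$ by Proposition~\ref{prop:generic}. Equation \eqref{eq:C}, for $\rho$ and for $\tr$, gives the functional equation
\[
\psi_{i\ell}(y+xz)=\psi_{i\ell}(y)+\psi_{ik}(x)\psi_{k\ell}(z).
\]
Differentiation in $y$ and $z$ yields $\psi_{i\ell}''=0$, so every $\psi_{ij}$ is affine. The relation $\psi_{ij}(x)\psi_{ji}(x^{-1})=1$ then shows that $\psi_{ij}(x)=\kappa_{ij}x$. By \eqref{eq:A} we have $\kappa_{ij}\kappa_{jk}=\kappa_{ik}$, so $\kappa_{ij}=\kappa_i\kappa_j^{-1}$. In both cases, therefore,
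\[
\tr_{ij}(n)=\kappa_i\kappa_j^{-1}\rho_{ij}(n+s).
\]

In the non-commutative case this is not a solution over $\FF^{\op}$. If it were, then \eqref{eq:A} would make $\rho_{ij}(n)$ and $\rho_{jk}(n)$ commute. Write $\nabla_{i,n_i}\rho_{ij}(n)=1\otimes v$, where $v\neq0$. Applying $\nabla_{i,n_i}$ to the commutator gives
\[
1\otimes v\rho_{jk}(n)=\rho_{jk}(n)\otimes v.
\]
This implies $\rho_{jk}(n)\in\kk$, which is false.

It remains to undo the normalization. If $*$ was not applied, we obtain \eqref{eq:form1}. If it was, we obtain \eqref{eq:form2}, with translation part $\sigma s+\delta-\sigma\delta$. In the non-commutative case the normalized family is a solution over $\FF$. So the first alternative occurs exactly for solutions over $\FF$, and the second exactly for solutions over $\FF^{\op}$.
\end{proof}

\begin{Rem}
The assumptions on $N$ and $\kk$ cannot be dropped. For $N=2$ equation \eqref{eq:C} is absent, and $\rho_{ij}\mapsto\rho_{ij}^3$ preserves the commutative system. In positive characteristic the Frobenius map preserves it for every $N$.
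\end{Rem}

\begin{Rem}
The theorem concerns autonomous rational formulas in the edge potentials, with coefficients in $\kk$. It does not classify transformations that depend explicitly on $n$, such as \eqref{eq:gauge}. Nor does it cover those that use auxiliary functions, such as the Darboux transformations.
\end{Rem}

\section{The local symmetries of Desargues maps}\label{sec:geom}

In this Section we prove the converse of Doliwa's geometric result \cite[Theorem 3.2]{Dol-AW}. Let $\MM$ be the wave space of the generic solution on the whole lattice. We call the map
\[
\phi:Q\to\PP(\MM),\qquad\phi(n)=\bp(n)\FF,
\]
the \emph{universal Desargues map}. Its points satisfy only the linear relations that follow from \eqref{eq:lin}. It is thus the natural test for constructions that do not depend on the dimension of the ambient space.

Translations act semilinearly on $\MM$ by $\bp(n)\mapsto\bp(n+\lambda)$. A gauge transformation $\Gamma$ of the form \eqref{eq:gauge} acts semilinearly by $\bp(n)\mapsto\bp(n)g_\ell(n_\ell)^{-1}$. Checking on generators gives
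\begin{equation}\label{eq:xi}
T^\lambda\big(\xi_{i,c}(v)\big)=\xi_{i,c+\lambda_i}(T^\lambda v),\qquad
\Gamma\big(\xi_{i,c}(v)\big)=g_i(c)\,\xi_{i,c}(\Gamma v).
\end{equation}
Each $\Gamma$ is a collineation that fixes all the points $\phi(n)$. We call a point of $\PP(\MM)$ \emph{intrinsic} if it is fixed by every $\Gamma$.

\begin{Th}\label{th:geom}
Let $N\geq3$, let $P\in\PP(\MM)$ be intrinsic, and let $A:Q\to Q$ be additive. Suppose that $\tilde\phi(n)=T^{An}P$ sends the vertices of every basic simplex to distinct collinear points. Then $\tilde\phi=\phi\circ w$ for some $w\in W(A_N)$.
\end{Th}
\begin{proof}
Choose a vector $v$ spanning $P$. Put $v(n)=T^{An}v$ and $d_p=\deg_pv$, so that
\[
\deg_pv(n)=d_p+(An)_p.
\]
The vectors $v(m-e_j)$ are pairwise independent and span a plane $\Pi_m$. Let $c$ be the largest of their $p$-th degrees. The form $\xi_{p,c}$ is non-zero on $\Pi_m$, so it vanishes on at most one of them. Hence their $p$-th degrees are all equal, except possibly for one smaller value. This means that $(An)_p=c_pn_{i(p)}$ with $c_p\geq0$. The points are distinct, so $A$ annihilates no root, and Lemma~\ref{lem:lattice} gives $A=C\sigma$ with $C>0$. Replacing $\tilde\phi$ by $\tilde\phi\circ\sigma^{-1}$, we may assume that $A=C$.

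Define
\[
\tau_i(n)=\xi_{i,\,d_i+Cn_i}\big(v(n)\big)\neq0,\qquad\tr_{ij}=\tau_i\tau_j^{-1}.
\]
On $\Pi_m$ the form $\xi_{i,\,d_i+Cm_i}$ vanishes at $v(m-e_i)$, and it takes the value $\tau_i(m-e_j)$ at $v(m-e_j)$ for $j\neq i$. By Lemma~\ref{lem:plane}, $\tr$ is a solution over $\FF$. By \eqref{eq:xi}, $\tr_{ij}(n)=T^{Cn}\tr_{ij}(0)$. Theorem~\ref{th:main} now gives $C=1$ and
\[
\tr_{ij}(0)=\kappa_i\kappa_j^{-1}\rho_{ij}(s)\qquad\text{for some }s\in Q.
\]

Finally, apply a gauge transformation $\Gamma$. Since $P$ is intrinsic, $\Gamma v$ is a multiple of $v$. By \eqref{eq:xi}, the left side of the last equality is multiplied by $g_i(d_i)g_j(d_j)^{-1}$. The right side is multiplied by $g_i(s_i)g_j(s_j)^{-1}$. The functions $g_i$ are arbitrary, so $d=s$. Lemma~\ref{lem:wave}(4) shows that $P=\phi(s)$, and hence $\tilde\phi(n)=\phi(n+s)$.
\end{proof}

\begin{Cor}
Let $N\geq3$, let $A:Q\to Q$ be additive, and let $\mu_1,\dots,\mu_r\in Q$. Suppose that a point $\tilde\phi(n)$ is constructed from $\phi(An+\mu_1),\dots,\phi(An+\mu_r)$ by one fixed finite sequence of joins and intersections. If $\tilde\phi$ sends the vertices of every basic simplex to distinct collinear points, then $\tilde\phi=\phi\circ w$ for some $w\in W(A_N)$.
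\end{Cor}
\begin{proof}
Collineations commute with joins and intersections. Hence $\tilde\phi(0)$ is intrinsic, and $\tilde\phi(n)=T^{An}\tilde\phi(0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} V.~E. Adler, A.~I. Bobenko, Yu.~B. Suris, \emph{Classification of integrable discrete equations of octahedron type}, Int. Math. Res. Not. (2012), 1822--1889; arXiv:1011.3527.

\bibitem{AI} R.~L. Anderson, N.~H. Ibragimov, \emph{Lie--B\"acklund transformations in applications}, SIAM, Philadelphia, 1979.

\bibitem{Cohn} P.~M. Cohn, \emph{Skew fields. Theory of general division rings}, Cambridge University Press, 1995.

\bibitem{CR} P.~M. Cohn, C. Reutenauer, \emph{A normal form in free fields}, Canad. J. Math. \textbf{46} (1994), 517--531.

\bibitem{Dol-Des} A. Doliwa, \emph{Desargues maps and the Hirota--Miwa equation}, Proc. R. Soc. A \textbf{466} (2010), 1177--1200; arXiv:0906.1000.

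\bibitem{Dol-AW} A. Doliwa, \emph{The affine Weyl group symmetry of Desargues maps and of the non-commutative Hirota--Miwa system}, Phys. Lett. A \textbf{375} (2011), 1219--1224; arXiv:1006.3380.

\bibitem{Dol-QP} A. Doliwa, \emph{Hirota equation and the quantum plane}, arXiv:1208.3339.

\bibitem{DN} A. Doliwa, M. Noumi, \emph{The Coxeter relations and KP map for non-commuting symbols}, Lett. Math. Phys. \textbf{110} (2020), 2743--2762.

\bibitem{GNO} C.~R. Gilson, J.~J.~C. Nimmo, Y. Ohta, \emph{Quasideterminant solutions of a non-Abelian Hirota--Miwa equation}, J. Phys. A \textbf{40} (2007), 12607--12617; arXiv:nlin/0702020.

\bibitem{GK} A.~B. Goncharov, M. Kontsevich, \emph{Non-commutative cluster Lagrangians}, arXiv:2601.07538.

\bibitem{Hirota} R. Hirota, \emph{Discrete analogue of a generalized Toda equation}, J. Phys. Soc. Japan \textbf{50} (1981), 3785--3791.

\bibitem{KNPT} P. Kassotakis, M. Nieszporski, V. Papageorgiou, A. Tongas, \emph{Tetrahedron maps and symmetries of three dimensional integrable discrete equations}, arXiv:1908.03019.

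\bibitem{LY} D. Levi, R.~I. Yamilov, \emph{The generalized symmetry method for discrete equations}, arXiv:0902.4421.

\bibitem{LNT} C.~X. Li, J.~J.~C. Nimmo, K.~M. Tamizhmani, \emph{On solutions to the non-Abelian Hirota--Miwa equation and its continuum limits}, arXiv:0809.3833.

\bibitem{Miwa} T. Miwa, \emph{On Hirota's difference equations}, Proc. Japan Acad. Ser. A \textbf{58} (1982), 9--12.

\bibitem{NC} F.~W. Nijhoff, H.~W. Capel, \emph{The direct linearisation approach to hierarchies of integrable PDEs in $2+1$ dimensions: I}, Inverse Problems \textbf{6} (1990), 567--590.

\bibitem{Nimmo} J.~J.~C. Nimmo, \emph{On a non-Abelian Hirota--Miwa equation}, J. Phys. A \textbf{39} (2006), 5053--5065.

\bibitem{Pog} A.~K. Pogrebkov, \emph{Symmetries of the Hirota difference equation}, SIGMA \textbf{13} (2017), 053; arXiv:1704.00043.

\bibitem{SS} N. Shinzawa, S. Saito, \emph{A symmetric generalization of linear B\"acklund transformation associated with the Hirota bilinear difference equation}, arXiv:solv-int/9801002.

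\end{thebibliography}

\end{document}
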